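# Highly connected vertex sets have 5-connected rooted minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhme, Harant, Kriesell, Mohr and Schmidt proved that, for $k\le4$, if a vertex set $X$ is $k$-connected in a graph $G$, then $G$ has a $k$-connected minor rooted at $X$. They showed that no amount of connectivity of $X$ forces a 6-connected rooted minor, and left open whether some amount forces a 5-connected one. We prove that connectivity 900 does.

## 1. Introduction

Graphs are finite and simple. For $X\subseteq V(G)$, we write $\kappa_G(X)\ge\ell$ if $|X|>\ell$ and there is no set $T$ of fewer than $\ell$ vertices such that two components of $G-T$ meet $X$. An *$X$-minor* of $G$ is a minor whose branch sets, or *bags*, cover $X$ and contain at most one vertex of $X$ each.

Let $f(k)$ be the least $\ell$ such that $\kappa_G(X)\ge\ell$ always implies that $G$ has a $k$-connected $X$-minor. Put $f(k)=\infty$ if there is no such $\ell$.

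**Previous results.** Böhme, Harant, Kriesell, Mohr and Schmidt [1, Theorem 3, Observations 1 and 3] proved
$$f(k)\le k\ \ (k\le4),\qquad f(5)\ge7,\qquad f(k)=\infty\ \ (k\ge6).$$
They explicitly left open whether $f(5)$ is finite [1, Section 2]. I know of no subsequent finite bound, even for planar graphs. The related theorem of Carmesin and Kurkofka [2], which represents 4-tangles by internally 4-connected minors, also concerns connectivity four.

**New result.** We settle the remaining case.

> **Theorem.** If $\kappa_G(X)\ge900$, then $G$ has a 5-connected $X$-minor.

Thus $f(k)$ is finite if and only if $k\le5$, and $7\le f(5)\le900$. The constant is not optimized, and the exact value of $f(5)$ remains open.

**Method.** The proof in [1] contracts edges of $G$. We instead make $X$ a clique by adding virtual edges, and take a 5-connected rooted minor with as many vertices as possible. If some virtual edge is indispensable, removing it leaves a cut of four bags crossed by 900 paths. Local modifications of the bags show that at most 892 paths can cross.

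The only external result used is Menger's theorem. Lemma 1(a) is the classical vertex-splitting principle of Tutte and Slater [3, 4], and the uncrossing of cuts is standard.

## 2. Cuts and vertex splitting

We write $C+v$ and $C-v$ for adding and removing an element. The set $N_H(C)$ consists of the vertices outside $C$ with a neighbour in $C$. Comparing the contributions of each vertex gives
$$|N(C\cap C')|+|N(C\cup C')|\le |N(C)|+|N(C')|.\tag{1}$$
The inequality is strict if some vertex of $N(C)\cap N(C')$ has no neighbour in $C\cap C'$.

A *cut* of $H$ always means a partition $(C,T,D)$ of $V(H)$ with $|T|\le4$, with $C,D\neq\emptyset$, and with no edge between the *sides* $C$ and $D$. The graphs we consider have more than five vertices, so they are 5-connected exactly when they have no cut.

Call $H$ *almost 5-connected at $z$* if $\deg z\ge4$ and every cut has $\{z\}$ as a side. Adding edges preserves this property.

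**Lemma 1.** Let $H$ arise from $H'$ by contracting an edge $v_1v_2$ to a vertex $v$.

(a) If $H$ is 5-connected, every cut of $H'$ has a side $\{v_i\}$ for some $i$.

(b) Suppose that $H$ is almost 5-connected at $z\ne v$, and that $z$ is adjacent to both $v_1$ and $v_2$. Then every cut of $H'$ has a side $\{v_i\}$ or $\{v_i,z\}$. In the latter case $N_{H'}(v_i)\subseteq N_{H'}(z)+z$.

*Proof.* Let $(C,T,D)$ be a cut of $H'$. In (b) we have $\deg_{H'}z\ge5$, so neither side is $\{z\}$. If $T$ contains both or neither of $v_1,v_2$, contraction gives a forbidden cut of $H$.

So assume $v_1\in C$ and $v_2\in T$. Unless $C=\{v_1\}$, the triple $(C-v_1,T-v_2+v,D)$ is a cut of $H$. Then we are in case (b) and $C=\{v_1,z\}$. This forces $T=N_{H'}(z)-v_1$. ∎

## 3. An extremal configuration

Fix $G$ and $X$ with $\kappa_G(X)\ge900$. We may assume that $G$ is connected. The vertices of $X$ are *terminals*.

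From now on, a *partition* is a partition of $V(G)$ into connected bags $B_v$, each containing at most one terminal. We refer to a bag by its name $v$. A bag containing a terminal is always named after that terminal. If $G'$ is obtained from $G$ by adding edges between terminals, the *$G'$-quotient* of a partition is obtained from $G'$ by contracting each bag.

Let $G^*$ be $G$ with $X$ made a clique. Let $n$ be the largest number of bags in a partition with 5-connected $G^*$-quotient. Such partitions exist: take one with $|X|$ bags. By definition:

> **(Max)** No quotient of a partition with more than $n$ bags is 5-connected.

Choose an inclusion-minimal $F\subseteq\binom X2$ such that some partition with $n$ bags has a 5-connected $(G+F)$-quotient. If $F=\emptyset$, the theorem holds. **We assume that $xy\in F$ and derive a contradiction.**

Put $G^+=G+F$ and $G^-=G+(F-xy)$. Unless stated otherwise, quotients and adjacency between vertex sets refer to $G^+$. A *model* of a graph $H$ is a partition whose quotient contains $H$ as a spanning subgraph, with the same vertex names.

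A *flow* is a list of paths in $G$ such that:

- each path contains exactly one terminal, its last vertex;
- each non-terminal lies on at most one path, and each terminal on at most two.

Trivial paths and repetitions are allowed.

A *configuration* consists of:

- a partition with $n$ bags whose quotient $M^+$ is 5-connected;
- a cut $(A,S,\bar A)$ of its $G^-$-quotient $M$, with $|A\cap X|\le|X|/2$;
- a flow $\mathcal P$ of 900 paths that start in $N_G(W)$ and avoid $W$, where $W=\bigcup_{a\in A}B_a$.

For every partition as in the first item, a suitable cut exists by the minimality of $F$. Thus $M=M^+-xy$ is 4-connected, and every cut of $M$ has $x$ and $y$ in different sides. In particular, $|S|=4$ and $N_M(A)=S$.

For every such cut, a suitable flow exists. Otherwise, give terminals weight 2 and other vertices weight 1. By Menger's theorem, some set $T$ of weight less than 900 meets all $N_G(W)$–$(X\setminus W)$ paths in $G-W$. Since $2|X\setminus W|\ge|X|>900$, some terminal lies outside $W\cup T$. Then $T$ separates it from a terminal in $W$, a contradiction.

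Choose a configuration by the following criteria, in order:

- **(E1)** minimize the number of cuts of $M$;
- **(E2)** minimize $|A|$;
- **(E3)** maximize $|W|$;
- **(E4)** minimize the number of edges of $\mathcal P$ joining different bags;
- **(E5)** maximize $\sum_v|B_v|^2$.

By symmetry assume $x\in A$. We record two consequences.

**(F1)** *If a side $A'$ of a cut of $M$ contains $x$, then $A\subseteq A'$.*

Indeed, $y$ is neither in nor adjacent to $A\cup A'$. So both $A\cap A'$ and $A\cup A'$ have at least four neighbours, and by (1) exactly four. Now (E2) gives $A\cap A'=A$.

Call another partition with the same bag names *safe* if every cut of its $G^-$-quotient is a cut of $M$. Every model of $M^+$ is safe. A safe partition has a 5-connected $G^+$-quotient, so by (E1) its $G^-$-quotient has exactly the same cuts as $M$. This gives:

**(F2)** *In a safe partition, no edge of $G$ joins a bag of $A$ to a bag of $\bar A$, and $|W|$ is not larger. If $W$ is unchanged, the partition, with the same flow $\mathcal P$, is no better under (E4) followed by (E5).*

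A partition with quotient $H$ is *$U$-saturated*, where $U\subseteq V(H)$, if no model $(B'_v)$ of $H$ has $B'_u\supseteq B_u$ for all $u\in U$ with at least one strict inclusion. By (F2), our chosen partition is $A$-saturated.

## 4. Cells and wheels

Suppose that a bag $B_v$ contains a nonempty family of disjoint connected sets, called *seeds*. Extend them to a partition of $B_v$ into connected *cells*, each containing one seed. Choose a spanning tree of the adjacency graph of the cells, and root it at a cell called the *centre*.

For a non-central cell $c$, let $Q_c$ be the union of $c$ and its descendants. If $c$ is a child of the centre, $Q_c$ is a *branch* of $v$.

Each tree edge divides $B_v$ into two connected parts. If, for every tree edge, one of the two parts has a given property, then the centre can be chosen so that all branches have that property. To see this, orient each edge away from such a part and take a sink.

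For $Q=Q_c$, define
$$\Gamma(Q)=\{a\ne v: B_a\text{ is adjacent to }Q\},$$
$$P(Q)=\{a\in\Gamma(Q):B_a\text{ is not adjacent to }B_v\setminus Q\}.$$
The elements of $P(Q)$ are the *private neighbours* of $Q$. Disjoint sets $Q$ in the same bag have disjoint sets of private neighbours.

If $Q$ has no terminal and $a\in\Gamma(Q)$, we can *move $Q$ to $a$*, transferring it from $B_v$ to $B_a$. The only edges of the quotient that are lost are the edges $vp$ with $p\in P(Q)-a$.

Finally, let $u,v,g,w$ be distinct vertices of $H$ with $vg\in E(H)$. Define $H[u,vg,w]$ as follows: delete $vg$, add any missing edges of the cycle $uvwg$, and add a new vertex adjacent to $u,v,w,g$. This inserts a wheel. In any model of this graph, merging the new bag into $v$ or $g$ gives a model of $H$.

**Lemma 2.** Consider a $U$-saturated partition with quotient $H$, and a terminal-free branch $Q$ of some $v\notin U$. Suppose that $m\ge2$ cells of $Q$ are *marked*, each adjacent to a bag in $U$ and to a bag outside $U+v$. Let $c_1$ be a marked cell with no marked proper ancestor, adjacent to $u\in U$ and $w\notin U+v$.

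Assume that some set $L$ of at most three vertices contains $u$, $w$, and $\Gamma(Q_c)$ for every marked $c\ne c_1$. (This holds if $|\Gamma(Q)|\le3$.) Then there is $g\in P(Q)\setminus(U+w)$ such that:

(a) some $Q_c\subseteq Q$ adjacent to $u$ can be moved to $g$ to give a model of $H$;

(b) if $m\ge4$, then $H[u,vg,w]$ has a model in which the bags of $U$ are unchanged and the new bag contains $m-3$ marked cells.

*Proof.* Let $c\ne c_1$ be marked. Since $c_1$ lies outside $Q_c$, we have $P(Q_c)\subseteq L\setminus\{u,w\}$. If $P(Q_c)\subseteq U$, we can move $Q_c$ to a bag of $U$ without losing an edge, contrary to saturation. Hence $L=\{u,w,g\}$ with $g\notin U$, and $P(Q_c)=\{g\}$. This gives (a).

No two of these sets $Q_c$ are disjoint. So we can number the other marked cells such that $Q_{c_2}\supset\dots\supset Q_{c_m}$. The cells $c_2,\dots,c_{m-1}$ are not adjacent to $g$, so each is adjacent to both $u$ and $w$.

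For (b), move $Q_{c_{m-1}}$ to $g$ and make $Q_{c_2}\setminus Q_{c_{m-1}}$ the new bag. It is connected and adjacent to $v$ and $g$. The cells $c_1,c_2,c_{m-1}$ make $v$, the new bag and $g$, respectively, adjacent to both $u$ and $w$. No edge of $H$ other than $vg$ is lost. ∎

## 5. Chains of wheels

We show that wheels cannot be inserted one after another for long. This bounds the number of paths that can start in the new bag of Lemma 2(b).

A *chain of length $t$* is a sequence of partitions with quotients $H_0=M^+,H_1,\dots,H_t$, beginning with our chosen partition. It comes with a vertex $z_0\in A$ and, for $1\le i\le t$, an edge $e_i$ of $H_{i-1}$, a vertex $w_i$ and a new vertex $z_i$. We regard edges as two-element sets and put $U_i=A\cup\{z_1,\dots,z_i\}$. For $1\le i\le t$ we require:

- **(C1)** $e_i+w_i\subseteq V(M)\setminus A$. The $i$-th partition is a model of $H_{i-1}[z_{i-1},e_i,w_i]$ with new vertex $z_i$, and the bags of $U_{i-1}$ are unchanged.
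- **(C2)** The $i$-th partition is $U_i$-saturated. It maximizes $\sum|B_v|^2$ among models of $H_i$ with the same bags of $U_i$.

Any partition satisfying (C1) can be made to satisfy (C2) as well, without shrinking $B_{z_i}$. Among the models of $H_{i-1}[z_{i-1},e_i,w_i]$ whose $U_i$-bags contain the given ones, maximize first the total size of these bags and then $\sum|B_v|^2$. The bags of $U_{i-1}$ cannot grow, since merging $z_i$ into an end of $e_i$ gives a model of $H_{i-1}$.

**Lemma 3.** Every chain of length $t\ge1$ has the following properties.

(a) None of $e_1,\dots,e_t$ is an edge of $H_t$.

(b) $H_t$ is almost 5-connected at $z_t$. In every model of $H_t$, the neighbours of $z_t$ are exactly $e_t\cup\{z_{t-1},w_t\}$.

(c) $t\le3$, and there is $h\in e_1$ such that $e_{i+1}=hw_i$ for all $1\le i<t$.

*Proof.* Degrees never decrease along the chain, and $w_i$ gains a neighbour at step $i$. Thus all vertices of $V(M)$ have degree at least five throughout, and $w_i$ has degree at least six from step $i$ onwards.

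(a) Suppose $e_i\in E(H_t)$. Merge $z_t,\dots,z_{i+1}$ successively into ends of $e_t,\dots,e_{i+1}$. This gives a model of $H_i+e_i$. Merging $z_i$ into $z_{i-1}$ now gives a model of $H_{i-1}$ that contradicts $U_{i-1}$-saturation.

(b) The second assertion follows from the first and (Max). We prove the first by induction. Let $v\in e_t$. Contracting $vz_t$ in $H_t$ gives a spanning supergraph of $H_{t-1}$, and $\deg v\ge5$. So Lemma 1(a) settles the case $t=1$.

Let $t\ge2$. After this contraction, $z_{t-1}$ is adjacent to both ends of $e_t$. By induction, $e_t\subseteq e_{t-1}+w_{t-1}$. Hence (a) gives
$$e_t=h_{t-1}w_{t-1}\quad\text{for some }h_{t-1}\in e_{t-1}.$$
Since $h_{t-1}w_t\in E(H_t)$, part (a) also gives $w_t\notin e_{t-1}$. Therefore $w_t\notin N_{H_{t-1}}(z_{t-1})$. It follows that $\{z_{t-1},z_t\}$ and $\{z_{t-1},v\}$ each have at least five neighbours in $H_t$. Now apply Lemma 1(b).

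(c) Fix $1\le i<t$. We claim that $h_i$ has degree five in $H_{i+1}$.

By (Max), contracting $z_iz_{i+1}$ in $H_{i+1}$ gives a graph with a cut. By (b), the contracted vertex lies in neither side. So there is a set $T$ of at most three vertices such that $H_{i+1}-T-z_i-z_{i+1}$ splits into nonempty sets $C,D$ with no edge between them. As $(C,T+z_i,D)$ is not a cut of $H_i$, the deleted edge $e_{i+1}$ must join them. Say $h_i\in C$ and $w_i\in D$.

Write $e_i=h_ip$. The four neighbours of $z_i$ in $H_i$ form a path $h_i\,z_{i-1}\,p\,w_i$, which is also present in $H_{i+1}$. This path meets $T$. Hence one of $C,D$, call it $K$, contains just one of its vertices, namely an end $r\in\{h_i,w_i\}$. Then $N_{H_i}(K-r)\subseteq T+r$, and (b) forces $K=\{r\}$. Thus $r$ has degree at most five in $H_{i+1}$. So $r\ne w_i$, and the claim follows.

For $i\ge2$ we have $h_i\in e_i=\{h_{i-1},w_{i-1}\}$, so the claim gives $h_i=h_{i-1}$. Call this common vertex $h$. If $t\ge2$, then $h$ has degree five in $H_t$ and is adjacent to $z_0,\dots,z_t,w_t$. Thus $t\le3$. ∎

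**Lemma 4.** Consider the last partition of a chain of length $t\in\{1,2,3\}$. A flow whose paths start in $B_{z_t}$ and avoid the bags of $U_{t-1}$ has at most $\mu_t$ paths, where
$$\mu_3=22,\qquad \mu_2=44,\qquad \mu_1=110.$$

*Proof.* We use downward induction on $t$. Write $H=H_t$, $z=z_t$, $b=z_{t-1}$, $e_t=pp'$ and $r=w_t$. Then $N_H(z)=\{b,p,p',r\}$ and $pp'\notin E(H)$.

After its last visit to $B_z$, each path enters some $B_v$ with $v\in\{p,p',r\}$. Take as a seed its maximal subpath in $B_v$ starting at that point. Unite two seeds if they share a terminal. Form cells and a tree in each bag that has a seed. Every cell is adjacent to $z$.

Split $B_v$ along a tree edge, and apply (Max) and Lemma 1(b) to the $G^*$-quotients. One part $Q$ has degree at most five there, so it contains no terminal. Moreover, either $|\Gamma(Q)|\le3$ or $\Gamma(Q)=\{z,b,p,p',r\}-v$. As $pp'\notin E(H)$, this means
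$$|\Gamma(Q)|\le3,\qquad\text{or}\qquad v=r\ \text{ and }\ \Gamma(Q)=\{z,b,p,p'\}.\tag{2}$$
Choose the centre so that every branch is terminal-free and satisfies (2). The centre accounts for at most two paths. Every other cell accounts for one path, which continues from it to a bag outside $U_t+v$. Mark all non-central cells.

*Step 1: each $v$ has at most four branches.*

Suppose that $v$ has at least five. Their sets $P(Q)$ are disjoint and avoid $z$. They are nonempty, since otherwise moving $Q$ to $z$ contradicts saturation. We assign to each branch a set $C_Q$ that meets $N_H(z)-v$ and satisfies $C_Q\cap N_H(v)\subseteq P(Q)$.

If $P(Q)$ meets $N_H(z)$, take $C_Q=P(Q)$. Otherwise move $Q$ to $z$, giving $z$ degree at least five. By (Max), the new quotient has a cut $(C,T,D)$, and this is not a cut of $H$. So a lost edge joins its sides: say $v\in D$ and $C$ meets $P(Q)$. Then
$$z\in T,\qquad N_H(C)\subseteq T+v,\qquad C\cap N_H(v)\subseteq P(Q).$$
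Outside $C$ lie $v$, $z$, and private neighbours of four other branches. Since $H$ is almost 5-connected at $z$, every nonempty subset of $C$ therefore has at least five neighbours. In particular, $N_H(C)=T+v$ contains $z$. Take $C_Q=C$.

As $|N_H(z)-v|=3$, two sets $C_Q,C_{Q'}$ intersect. Both must be of the second kind, so their intersection has at least five neighbours. So does their union, because it is adjacent to $z$ and at least five vertices lie outside it. But $v$ is adjacent to both sets and not to their intersection. This contradicts the strict form of (1).

*Step 2: branches with $m\ge2$ cells.*

Let $Q$ be such a branch, with top cell $c_1$. We check that Lemma 2 applies with $U=U_t$ and $u=z$. Only the second case of (2) needs an argument. There we may assume that $c_1$ is adjacent to $p$.

Suppose that $Q_c$ is adjacent to $b$ for another cell $c$ of $Q$. Move $Q_c$ to $b$, and merge $z$ into $p'$. The cell $c_1$ keeps $r$ adjacent to both $p$ and $p'$. We thus obtain a model of $H_{t-1}$ that contradicts $U_{t-1}$-saturation. Hence we can take $L=\{z,p,p'\}$.

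Let $g$ be given by Lemma 2. Lemmas 2(a) and 3(b) imply $g\in N_H(z)$, so $vg\in\{pr,p'r\}$. By (C2), the move in Lemma 2(a) cannot increase the sum of squares, so $|B_g|<|B_v|$. Since also $g\in P(Q)$, each of these two edges arises from at most one branch.

*Step 3: counting.*

There are at most three centres and twelve branches, and at most two branches have more than one cell. If $m_Q$ is the number of cells of $Q$, the number of paths is at most
$$6+12+4+\sum_{Q:\,m_Q\ge4}(m_Q-3).$$
When $m_Q\ge4$, Lemma 2(b) extends the chain with $e_{t+1}=vg$. Final segments of $m_Q-3$ of our paths start in the new bag and avoid the bags of $U_t$. Thus $m_Q-3\le\mu_{t+1}$ by induction.

By Lemma 3(c), there are no choices of $e_{t+1}$ when $t=3$, at most one when $t=2$, and at most two when $t=1$. The resulting bounds are $22$, $22+22=44$ and $22+2\cdot44=110$. ∎

## 6. Counting the paths across the cut

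We return to the configuration chosen in Section 3.

For each $v\in S$ whose bag meets $\mathcal P$, take as seeds the components of the subgraph of $\bigcup\mathcal P$ induced on $B_v$. Form cells and a tree. By (Max) and Lemma 1(a), applied to $G^*$-quotients, we can choose the centre so that every branch $Q$ is terminal-free and has $|\Gamma(Q)|\le3$.

A centre meets at most two paths. Every other cell meets one path, which continues from it to a bag outside $A+v$. In particular, a branch has at most two neighbours in $A$. *Mark* the non-central cells that contain the first vertex of a path. These cells are adjacent to $A$.

No edge of $\mathcal P$ joins two cells of the same bag. So moving a set $Q_c$ never increases the count in (E4). By (F2) we obtain:

**(F3)** *Moving $Q_c$ to $a$ is not safe if $a\in A$, or if an edge of $\mathcal P$ joins $Q_c$ to $B_a$. In either case $P(Q_c)\not\subseteq\{a\}$.*

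In particular, every branch has a private neighbour.

An *obstacle* for $Q=Q_c\subseteq B_v$ is a set $C\subseteq V(M)-v$, connected in $M$, such that
$$|N_M(C)|\le5\qquad\text{and}\qquad\emptyset\ne C\cap N_M(v)\subseteq P(Q).$$

**(F4)** *If moving $Q$ to $a$ is not safe, then $Q$ has an obstacle $C$ with $|N_M(C)+a|\le5$.*

Indeed, the new $G^-$-quotient has a cut $(C',T,D)$ crossed by a lost edge. Say $v\in D$ and $p\in C'\cap P(Q)$. Then $a\in T$. The component $C$ of $M[C']$ containing $p$ is an obstacle with $N_M(C)\subseteq T+v$.

Call a branch *inner* if it is adjacent to $A$. If $v$ has at most five inner branches, call all of them *special*. Otherwise, call an inner branch of $v$ special if it has an obstacle that meets $S$ or has at most four neighbours in $M$. All other inner branches are *ordinary*.

For an ordinary branch $Q$, let $R(Q)$ be the set of vertices of $A$ that lie in an obstacle for $Q$.

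**Lemma 5.** Each $v\in S$ has at most five special branches. The sets $R(Q)$ of its ordinary branches are pairwise disjoint.

*Proof.* We may assume that $v$ has at least six inner branches. Let $C,C'$ be obstacles for inner branches $Q,Q'$ of $v$, possibly equal. We first show:
$$\text{if }\emptyset\ne D\subseteq C\cup C'\text{ and }|N_M(D)|\le4,\text{ then }y\in D\subseteq\bar A.\tag{3}$$
Outside $D$ lie $v$ and private neighbours of four other branches. So $D$ is a side of a cut. An inner branch other than $Q,Q'$ has a neighbour in $A$, and this neighbour is not in $C\cup C'$. Hence $x\notin D$ by (F1). So $y\in D$, and by (F1) the other side contains $A$. Since $N_M(A)=S$, this proves (3).

Now let $Q\ne Q'$. Then (1) is strict because of $v$. If $C\cap C'\ne\emptyset$, the intersection or the union has at most four neighbours. By (3), $C\cap C'\subseteq\bar A$. This proves the disjointness assertion. It also shows that at most three inner branches have an obstacle meeting $S-v$.

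If $C$ and $C'$ both have at most four neighbours, then both contain $y$ and lie in $\bar A$. The strict form of (1) then contradicts the 4-connectivity of $M$. So at most one further branch is special. ∎

**Lemma 6.** Let $Q$ be an ordinary branch of $v$. Then $\Gamma(Q)=\{u,u',w\}$ for distinct $u,u'\in R(Q)$ and some $w\in S$. Some obstacle for $Q$ lies in $A$ and is adjacent to $w$. Moreover, $Q$ contains at most one marked cell.

*Proof.* Let $w\notin A+v$ be joined to $Q$ by an edge of $\mathcal P$. Consider any $Q_c\subseteq Q$ adjacent to some $u\in A$. Its obstacles are obstacles for $Q$, so they avoid $S$ and have exactly five neighbours.

By (F3) and (F4), $Q_c$ has an obstacle $C$ with $u\in N_M(C)$. Thus $C\subseteq A$, and $C$ contains some $u'\in P(Q_c)$ different from $u$. Hence $\Gamma(Q)=\{u,u',w\}$. By symmetry, both $u$ and $u'$ belong to $P(Q_c)\cap R(Q)$.

It follows that $Q_c$ contains every marked cell of $Q$. As this applies whenever $c$ is marked, there is at most one marked cell.

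Finally, (F3) and (F4) give an obstacle $C$ for $Q$ with $w\in N_M(C)$. It contains $u$ or $u'$. Therefore $C\subseteq A$ and $w\in S$. ∎

Call $w$ the *partner* of $Q$. Every edge of $\mathcal P$ with exactly one end in $Q$ has its other end in $B_w$.

A pair $\{v,w\}\subseteq S$ is *rich* if one of its members has at least seven ordinary branches whose partner is the other member. An ordinary branch is *rich* if its bag and its partner form a rich pair. At most $12\cdot6=72$ ordinary branches are not rich.

**(F5)** *If $\{v,w\}$ is rich, then $A$ contains seven disjoint connected sets, each adjacent to both $v$ and $w$. After one branch is removed from each of $B_v$ and $B_w$, each of $v,w$ is still adjacent to at least five of these sets, and at least four are still adjacent to both.*

To see this, take the obstacles given by Lemma 6 for seven such branches, say of $v$. They are disjoint by Lemma 5. Each is adjacent to its own branch, so removing a branch of $v$ affects at most one. Removing a branch of $w$ affects at most two, since that branch has at most two neighbours in $A$.

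Two branches *touch* if an edge of $\mathcal P$ joins them.

**Lemma 7.** If a rich branch $Q$ touches a branch $Q'$, then $\Gamma(Q')$ meets $R(Q)$. Consequently $Q'$ is inner, and every branch touches at most two rich branches.

*Proof.* Let $Q$ be a branch of $v$, with $\Gamma(Q)=\{u,u',w\}$ as in Lemma 6. Then $Q'$ is a branch of $w$. Suppose that $\Gamma(Q')\cap R(Q)=\emptyset$. By (F3), $\Gamma(Q')$ contains a vertex other than $v$, and this vertex is neither $u$ nor $u'$.

Make $Q'$ a new bag $z$. By (F5) and Lemma 1(a), every cut of the resulting quotient has $\{z\}$ as a side. Next move $Q$ to $z$, and let $H$ be the quotient. Now $\deg_Hz\ge5$.

By (Max), $H$ has a cut $(C,T,D)$. An edge lost in the last move must cross it. So we may assume that $v\in D$ and $a\in C$ for some $a\in\{u,u',w\}$. Then $z\in T$. By (F5), the set $T-z$ cannot separate $v$ from $w$ in $H-z$. Thus $w\notin C$ and $a\in\{u,u'\}$.

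Let $C_0$ be the component of $M[C]$ containing $a$. Then
$$N_M(C_0)\subseteq(T-z)\cup\{v,w\},\qquad C_0\cap N_M(v)\subseteq P(Q).$$
So $C_0$ is an obstacle for $Q$. Since $Q$ is ordinary, $C_0$ avoids $S$, and hence $C_0\subseteq R(Q)$. By our supposition, $C_0$ is not adjacent to $Q'$. Thus if $w$ is adjacent to $C_0$ in $M$, it remains so in $H$ and belongs to $T$. Therefore $|N_M(C_0)|\le4$, contradicting that $Q$ is ordinary.

For the last assertion, fix $Q'$. Associate with each rich branch $Q\subseteq B_v$ touching $Q'$ a pair $(v,a)$ with $a\in\Gamma(Q')\cap R(Q)$. By Lemma 5, different branches give different pairs. These pairs belong to $(\Gamma(Q')\setminus A)\times(\Gamma(Q')\cap A)$, which has at most two elements. ∎

**Lemma 8.** There are no distinct branches $Q_1,Q_2,Q_3,Q_4$ such that consecutive ones touch and $Q_1,Q_2,Q_3$ are rich.

*Proof.* Suppose otherwise. Let $Q_2$ be a branch of $v$ with partner $w$. Then $Q_1,Q_3$ are branches of $w$, and $Q_4$ is a branch of $v$.

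By Lemma 7, $\Gamma(Q_2)$ meets $R(Q_1)$. By Lemmas 5 and 6, $R(Q_1)$ is disjoint from $\Gamma(Q_3)\cap A$. Thus $Q_2\cup Q_3$ has at least three neighbours in $A$.

Make $Q_2$ a new bag $z$. It has degree four, so by (F5) and Lemma 1(a) the quotient is almost 5-connected at $z$. Then make $Q_3$ a new bag $z'$. The vertex $z$ is adjacent to $z'$ and, through $Q_1$, to $w$. So Lemma 1(b) applies. Each of the possible sides it lists has at least five neighbours:

- $\{w\}$ and $\{w,z\}$ have at least five neighbours in $A$, by (F5).
- $\{z'\}$ is adjacent to $z$, to $w$, to $v$ through $Q_4$, and to two vertices of $A$.
- $\{z,z'\}$ is adjacent to $v$, to $w$, and to at least three vertices of $A$.

Hence the quotient is 5-connected, contrary to (Max). ∎

### Proof of the theorem

Every path of $\mathcal P$ starts in a bag of $S$. So it falls into at least one of the following four classes.

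**1. Paths that meet a centre.** There are at most $4\cdot2=8$.

**2. Paths that start in a special branch.** By Lemma 5, there are at most 20 special branches. Suppose that one of them, $Q\subseteq B_v$, has $m\ge2$ marked cells. Apply Lemma 2 with $U=A$ to obtain $g\in P(Q)\setminus A$.

The move in Lemma 2(a) is safe, makes $g$ adjacent to $A$, and does not increase the count in (E4). By (F2), $g\in S$ and $|B_g|<|B_v|$. Hence each of the six pairs $\{v,g\}\subseteq S$ arises from at most one such branch.

If $m\ge4$, Lemma 2(b) gives a chain of length one in which $m-3$ paths of $\mathcal P$ start in $B_{z_1}$. These paths avoid $W$, so Lemma 4 gives $m\le113$. This class therefore has at most $20+6\cdot112=692$ paths.

**3. Paths that start in an ordinary branch that is not rich.** There are at most 72 such branches, and by Lemma 6 at most one path starts in each.

**4. Paths that start in a rich branch and meet no centre.** Whenever such a path leaves a rich branch, it enters a branch of the partner. That branch is inner by Lemma 7. If it is ordinary, it belongs to the same rich pair and so is rich. The path ends at a terminal and branches contain no terminals, so it eventually enters a special branch.

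Take a shortest sequence of touching branches that leads from the starting branch, through rich branches, to a special branch. By Lemma 8, it contains at most two rich branches. By Lemma 7, each special branch is reached in this way from at most $2+4=6$ starting branches. By Lemma 6, this class has at most $20\cdot6=120$ paths.

Altogether,
$$900=|\mathcal P|\le8+692+72+120=892,$$
a contradiction. Hence $F=\emptyset$, and some partition has a 5-connected $G$-quotient. This quotient is a 5-connected $X$-minor of $G$. ∎
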